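# The modal logic of "after" in Minkowski spacetime via neighbourhood semantics

Claude

*Autonomous unpublished manuscript*

## Abstract

The modal logic of the irreflexive causal order of Minkowski spacetime, whose axiomatization was asked for by Goldblatt in 1980, is determined in every dimension. First, events are read as neighbourhoods ordered by inclusion, and an explicit axiom system is proved sound. Each consistent formula is then given a finite saturated diagram, from which a model on spacetime is extracted. Exactly two logics arise: one for dimension two, and one for all higher dimensions. Dropping the confluence axiom yields the logic of all Lorentzian spacetimes of the given dimension. These logics have the finite model property and are PSPACE-complete. Finally, it is shown that none of them is finitely axiomatizable.

## 1 Introduction

Modal logics of relativistic time read $\Diamond A$ as "$A$ holds at some future event". The future of an event can be understood in three ways.

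The *reflexive causal* future consists of the event itself and of everything reachable from it at no more than the speed of light. Goldblatt [4] and Shehtman [14] proved that its logic in Minkowski spacetime is S4.2. Goldblatt also asked for axiomatizations, in the various dimensions, of the two irreflexive variants.

The *chronological* future consists of the events reachable at less than the speed of light. Its logic was axiomatized by Shapirovsky and Shehtman [12].

The remaining relation, known as *after*, is the causal order without its diagonal. It is harder to treat because its modality detects individual light rays. Some valid principles are known [4, 8, 13], and the two-dimensional logic is decidable [6]. As far as we know, no complete axiom system has been given in any dimension, and decidability has been open in dimension three and above.

Our approach resembles the treatment of preferential conditional logics by Girlando, Negri and Olivetti [3]. They replace an ordering of worlds by inclusion between neighbourhoods that need not be nested. They do not assume minimal neighbourhoods, and require only that *every* relevant neighbourhood contain *some* suitable smaller one. Universal formulas are inherited by smaller neighbourhoods, so after finitely many steps a neighbourhood witnesses its own demands. At that point the search is blocked and a countermodel can be read off.

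Spacetime fits this pattern. Identify an event with the ball in which its future cone meets a later hyperplane. Then "after" becomes proper inclusion. The balls along a light ray are nested, those in the chronological future are not, and no ball is minimal. We apply a blocking argument separately to the rays and to the chronological future, and then fit the pieces together geometrically. With the axioms of Figure 1, the result is as follows.

**Theorem 1.1.** *The logics of the relation "after" are:*

| | dimension $2$ | each dimension $n\geq 3$ |
|---|---|---|
| Minkowski spacetime | $\mathsf{AF}+(\mathrm{Con})+(\mathrm{Two})$ | $\mathsf{AF}+(\mathrm{Con})$ |
| all spacetimes | $\mathsf{AF}+(\mathrm{Two})$ | $\mathsf{AF}$ |

*All four logics have the finite model property and are PSPACE-complete. None of them is finitely axiomatizable.*

Section 2 presents the frames and the axioms, and Section 3 proves soundness. Saturated diagrams are introduced in Section 4 and turned into models in Section 5. Section 6 gives the decision procedure, and Section 7 rules out a finite axiomatization. Earlier work is compared in Section 8.

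## 2 Causal logics and neighbourhood semantics

**Definition 2.1.** Formulas are generated by $A::=p\mid\bot\mid A\to A\mid\Diamond A$. The other connectives and $\Box$ are defined as usual, and $\Diamond^+A$ abbreviates $A\lor\Diamond A$.

All logics are normal, and formulas have their Kripke semantics. We use basic facts about canonical models, generated subframes and p-morphisms as in [1].

**Definition 2.2.** Let $n\ge2$. An *event* is a pair $(c,t)\in\mathbb R^{n-1}\times\mathbb R$. Put

- $(c,t)<(c',t')$ if the two events are distinct and $|c-c'|\le t'-t$;
- $(c,t)\ll(c',t')$ if $|c-c'|<t'-t$.

*Minkowski spacetime* is the frame $\mathbb M_n=(\mathbb R^n,<)$. Its subframe $t<0$ is denoted by $\mathbb H_n$.

More generally, a *spacetime* is a smooth time-oriented Lorentzian manifold. There $x<y$ (respectively $x\ll y$) means that a non-constant future-directed causal (respectively timelike) curve leads from $x$ to $y$. Both $\mathbb M_n$ and $\mathbb H_n$ are spacetimes. The modality always refers to $<$.

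**Proposition 2.1.** *The following hold in every spacetime.*

- **(C1)** *The relation $<$ is transitive and contains $\ll$. Each of $x\ll y<z$ and $x<y\ll z$ implies $x\ll z$.*
- **(C2)** *Let $x\ll z_1,\dots,z_k$, where $k\ge0$. There is $y$ with $x\ll y\ll z_1,\dots,z_k$. For each $w>x$ there is also $y$ with $x<y<w$ and $y\ll z_1,\dots,z_k$.*
- **(C3)** *If $x<y<z_1,z_2$ and neither $x\ll z_1$ nor $x\ll z_2$, then $z_1=z_2$, $z_1<z_2$ or $z_2<z_1$.*
- **(C4)** *In dimension two, if $x<z_1,z_2,z_3$, then $x<y<z_i,z_j$ for some $y$ and some $i\ne j$.*

*Proof.* We use three standard facts [10, Chapters 10 and 14]: property (C1); the relation $\ll$ is open; and a causal curve from $x$ to $z$ is an unbroken null geodesic, up to parametrization, unless $x\ll z$.

For (C2), take $y$ sufficiently early on a timelike curve starting at $x$, or on a causal curve from $x$ to $w$.

For (C3), fix a causal curve from $x$ to $y$. Its continuations to $z_1$ and $z_2$ are geodesics with a common initial segment, so one extends the other.

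For (C4), apply (C2) if $x\ll z_i$ for some $i$. Otherwise two of the three events lie on the same one of the two null geodesics leaving $x$, and we take $y$ early on it. ∎

By a *ball* we mean a closed Euclidean ball of positive radius in $\mathbb R^{n-1}$. Balls are our neighbourhoods, and are denoted by $\alpha,\beta,\gamma,\delta$. Sending $(c,t)$ to the ball with centre $c$ and radius $-t$ is an isomorphism from $\mathbb H_n$ onto the set of balls ordered by $\supsetneq$.

Let $q$ be a boundary point of $\alpha$. The sub-balls of $\alpha$ containing $q$ are those internally tangent at $q$. They form a chain, with one ball of each radius up to that of $\alpha$. This chain is a light ray. A proper sub-ball of $\alpha$ contains at most one boundary point of $\alpha$.

We now motivate the axioms. Fix variables $p_1,\dots,p_m$ and let $I=\{1,\dots,m\}$. For $J,S\subseteq I$ put
$$\sigma_J=\bigwedge_{j\in J}\Diamond p_j,\qquad \Theta_S=\{p_j: j\in I\setminus S\}\cup\{\sigma_J: J\subseteq I,\ J\not\subseteq S\}.$$
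Suppose that $S$ lists the variables that are true somewhere in the chronological future of $x$. The language has no modality for $\ll$, but it can express three consequences of this supposition.

First, some event after $x$ sees exactly $S$, and all events sufficiently soon after $x$ see at least $S$:
$$\mathrm{In}_S=\Diamond\Big(\sigma_S\land\bigwedge_{j\in I\setminus S}\neg\Diamond^+p_j\Big)\land\bigwedge_{J\subseteq I}(\Diamond\sigma_J\to\Diamond\sigma_{J\cup S}).$$

Second, in the future of $x$ the members of $\Theta_S$ hold only on light rays from $x$, and an event after $x$ sees at most one such ray. Hence, at that event, any finitely many witnesses for them include a first one:
$$\mathrm{Ray}_S=\bigwedge_{\emptyset\ne\Phi\subseteq\Theta_S}\Big(\bigwedge_{\chi\in\Phi}\Diamond\chi\to\Diamond\big(\bigvee\Phi\land\bigwedge_{\chi\in\Phi}\Diamond^+\chi\big)\Big).$$

Third, $S$ can only shrink as we move to the future. We combine the three conditions by recursion on $|S|$:
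$$G_S=\mathrm{In}_S\land\Box\mathrm{Ray}_S\land\Box\Big(\mathrm{In}_S\lor\bigvee_{S'\subsetneq S}G_{S'}\Big).$$

| Name | Axiom |
|---|---|
| (4) | $\Diamond\Diamond p\to\Diamond p$ |
| (Den) | $\Diamond p\to\Diamond\Diamond p$ |
| $(\mathrm A_m)$ | $\bigvee_{S\subseteq\{1,\dots,m\}}G_S$ |
| (Con) | $\Diamond\Box p\to\Box\Diamond p$ |
| (Two) | $\Diamond p_1\land\Diamond p_2\land\Diamond p_3\to\bigvee_{1\le i<j\le3}\Diamond(\Diamond p_i\land\Diamond p_j)$ |

**Figure 1.** The axioms. The basic system is $\mathsf{AF}=\mathsf K+(4)+(\mathrm{Den})+\{(\mathrm A_m):m\ge1\}$.

Axiom (Two) fails in $\mathbb M_n$ for $n\geq3$: make each $p_i$ true at a single event, using three different rays from $x$. This way of separating dimensions goes back to [4].

## 3 Soundness of the axioms

We state the main step for arbitrary transitive models, since it is needed again in Sections 6 and 7.

**Lemma 3.1.** *Let $(W,R,V)$ be a transitive model. Suppose that sets $S(w)\subseteq I$ are given so that, for all $w$:*

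1. *$wRv$ implies $S(v)\subseteq S(w)$;*
2. *$w\Vdash\mathrm{In}_{S(w)}$;*
3. *if $wRy$, then any two distinct successors of $y$ that force members of $\Theta_{S(w)}$ are related by $R$ in some order.*

*Then $w\Vdash G_{S(w)}$ for all $w$.*

*Proof.* Let $wRy$, and suppose that $y$ has a successor $z_\chi\Vdash\chi$ for each $\chi$ in a non-empty $\Phi\subseteq\Theta_{S(w)}$. By 3 and transitivity, one of these points is equal or $R$-related to each of the others. It forces $\bigvee\Phi\land\bigwedge_{\chi\in\Phi}\Diamond^+\chi$. Hence $w\Vdash\Box\mathrm{Ray}_{S(w)}$.

For the last conjunct of $G_{S(w)}$, use induction on $|S(w)|$. Let $wRv$. If $S(v)=S(w)$, then $v\Vdash\mathrm{In}_{S(w)}$. Otherwise $S(v)\subsetneq S(w)$, and $v\Vdash G_{S(v)}$ by the induction hypothesis. ∎

**Theorem 3.2 (Soundness).** *$\mathsf{AF}$ is valid in every spacetime, (Two) in every two-dimensional spacetime, and (Con) in every $\mathbb M_n$.*

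*Proof.* Axioms (4), (Den) and (Two) follow from (C1), (C2) and (C4). Any two events of $\mathbb M_n$ have a common successor, which gives (Con).

For $(\mathrm A_m)$, put $S(x)=\{j: z\Vdash p_j\text{ for some }z\gg x\}$. We check the conditions of Lemma 3.1. Condition 1 follows from (C1).

For condition 2, choose $z_j\gg x$ forcing $p_j$ for each $j\in S(x)$. By (C2) there is $y\gg x$ with $y\ll z_j$ for all these $j$. It forces $\sigma_{S(x)}$. Since $y$ and its successors are all $\gg x$, it forces no $\Diamond^+p_j$ with $j\notin S(x)$. Next suppose $x<w\Vdash\sigma_J$. The second part of (C2) gives a successor of $x$ that precedes $w$ and all the $z_j$, and so forces $\sigma_{J\cup S(x)}$.

Finally, by (C1) no event $z\gg x$ forces a member of $\Theta_{S(x)}$. Thus condition 3 follows from (C3). ∎

## 4 Saturated diagrams

Fix a formula $F$, and let $\Sigma=\{B_1,\dots,B_m\}$ be its set of subformulas. In this section we substitute $B_j$ for $p_j$ in the formulas of Section 2, and identify subsets of $I$ with subsets of $\Sigma$. The resulting instance of $(\mathrm A_m)$ is denoted by $\mathrm A_\Sigma$.

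### 4.1 Saturation conditions

**Definition 4.1.** A *type* is a pair $\tau=(\Gamma_\tau,\Delta_\tau)$ of subsets of $\Sigma$ such that, for formulas in $\Sigma$:

- $\bot\notin\Gamma_\tau$;
- $A\to B\in\Gamma_\tau$ iff $A\notin\Gamma_\tau$ or $B\in\Gamma_\tau$;
- $\Diamond B\in\Gamma_\tau$ iff $B\in\Delta_\tau$.

We write $\tau^+=\Gamma_\tau\cup\Delta_\tau$. A *cluster for* $X\subseteq\Sigma$ is a non-empty set $C$ of types with $\Gamma_\tau\subseteq\Delta_\tau=X$ for all $\tau\in C$. We write $\Gamma_C=\bigcup_{\tau\in C}\Gamma_\tau$.

Thus $\Gamma_\tau$ records what is true now, and $\Delta_\tau$ what is true later. A cluster meets the demands in $\Gamma_C$ by itself, so these demands are blocked. Only the other demands require a further step.

**Definition 4.2.** Let $\tau$ be a type and $U\subseteq\Sigma$. A (saturated) *diagram for* $(\tau,U)$ consists of the following data.

- **(D1)** A set $S\subseteq U$, called the *interior*, and a cluster $C_0$ for $S$.
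- **(D2)** Sets $D_1,\dots,D_r\supseteq S$, where $r\ge1$, and a cluster $C_i$ for each $D_i$. We require $D_1\cup\dots\cup D_r=\Delta_\tau$, and $D_i\subseteq U$ for $i>1$.
- **(D3)** For each $B\in S\setminus\Gamma_{C_0}$, a diagram for some $(\tau_B,\Sigma)$ with $B\in\Gamma_{\tau_B}$, $\tau_B^+\subseteq S$ and $\Delta_{\tau_B}\ne S$.
- **(D4)** For each $i$ such that $J_i=D_i\setminus(S\cup\Gamma_{C_i})$ is non-empty, a diagram for some $(\tau_i,S)$ with $J_i\subseteq\tau_i^+\subseteq D_i$ and $\Delta_{\tau_i}\ne D_i$.

A diagram is *planar* if $r\le2$ in it and in all its subdiagrams. It is *directed* if there are a set $Z$ and a cluster $C$ for $Z$ such that $\Gamma_C=Z$ and $Z$ is contained in the interior of the diagram and of each of its subdiagrams. A *diagram for $F$* is a diagram for some $(\tau,\Sigma)$ with $F\in\Gamma_\tau$.

In (D3) and (D4) the second component of the type strictly decreases. Hence a diagram is a finite tree with at most $m+1$ levels.

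Each $D_i$ describes a light ray, and $U$ bounds what may hold off the first ray. This bound matters in (D4). If $z$ lies on a ray from $x$, then only one ray from $z$ continues it, and the others enter the chronological future of $x$.

### 4.2 Existence of diagrams

For a point $w$ of a model, put
$$\Gamma(w)=\{B\in\Sigma:w\Vdash B\},\qquad\Delta(w)=\{B\in\Sigma:w\Vdash\Diamond B\}.$$
These sets form a type $\tau(w)$. In a transitive model we have the inheritance property
$$wRv\quad\text{implies}\quad\tau(v)^+\subseteq\Delta(w).\tag{Mon}$$
The *directions* of $w$ are the maximal members, under inclusion, of $\{\Delta(v):wRv\}$. A model is *dense* if $wRv$ implies $wRuRv$ for some $u$.

**Lemma 4.1.** *Let $(W,R,V)$ be a transitive dense model in which $\mathrm A_\Sigma$ is true everywhere and $F$ is true somewhere. Then $F$ has a diagram. This diagram is planar if every point has at most two directions, and directed if any two points have a common successor.*

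*Proof.* For $X\subseteq\Sigma$, let $C(X)$ be the set of types $\tau(e)$ with $e\in W$ and $\Gamma(e)\subseteq\Delta(e)=X$. If non-empty, it is a cluster for $X$. We prove the following by induction on $|\Delta(w)|$.

> **Claim.** If $w\Vdash G_S$, $S\subseteq U$, and at most one direction of $w$ is not contained in $U$, then $(\tau(w),U)$ has a diagram.

Since $\mathrm A_\Sigma$ holds everywhere, the Claim applies to every point when $U=\Sigma$.

(D1). The first conjunct of $\mathrm{In}_S$ gives a successor $e$ of $w$ with $\Gamma(e)\subseteq\Delta(e)=S$. Take $S$ as the interior and put $C_0=C(S)$. By (Mon), $S\subseteq\Delta(w)$.

(D2). Let $D_1,\dots,D_r$ be the directions of $w$, ordered so that $D_i\subseteq U$ for $i>1$. There is at least one, since $wRe$. Choose successors $y_i$ of $w$ with $\Delta(y_i)=D_i$.

We have $w\Vdash\Diamond\sigma_{D_i}$, so $\mathrm{In}_S$ gives $w\Vdash\Diamond\sigma_{D_i\cup S}$. By maximality, $S\subseteq D_i$.

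By density there is $u$ with $wRuRy_i$. Then $\tau(y_i)^+\subseteq\Delta(u)$, and maximality gives $\Delta(u)=D_i$. Hence $\Gamma(y_i)\subseteq D_i$, and $C_i=C(D_i)$ is non-empty.

Each $D_i$ is contained in $\Delta(w)$ by (Mon). Conversely, by density each $B\in\Delta(w)$ belongs to $\Delta(v)$ for some successor $v$ of $w$, and so to some $D_i$.

(D3). Let $B\in S\setminus\Gamma_{C_0}$, and choose a successor $v$ of $e$ that forces $B$. Then $\tau(v)^+\subseteq S$. If $\Delta(v)=S$, then $\tau(v)\in C_0$, contrary to the choice of $B$. So $\Delta(v)\subsetneq S$, and the induction hypothesis gives a diagram for $(\tau(v),\Sigma)$.

(D4). Suppose $J_i\neq\emptyset$. Since $J_i$ is disjoint from $S$, we may apply $\mathrm{Ray}_S$ at $y_i$ with $\Phi=J_i$. We obtain a successor $z$ of $y_i$ such that
$$\Gamma(z)\cap J_i\ne\emptyset\qquad\text{and}\qquad J_i\subseteq\tau(z)^+\subseteq D_i.$$
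The first property gives $\tau(z)\notin C_i$, so $\Delta(z)\subsetneq D_i$.

As $wRz$, the point $z$ forces either $\mathrm{In}_S$ or some $G_{S'}$ with $S'\subsetneq S$. In the former case it forces $G_S$, because it inherits the boxed conjuncts from $w$. Thus $z\Vdash G_{S'}$ for some $S'\subseteq S$.

Let $D$ and $D'$ be directions of $z$ not contained in $S$. Apply $\mathrm{Ray}_S$ at $z$ with $\Phi=\{\sigma_D,\sigma_{D'}\}$. By transitivity, the resulting successor $v$ has $\Delta(v)\supseteq D\cup D'$. Maximality gives $D=D'$. The induction hypothesis therefore gives a diagram for $(\tau(z),S)$, and the Claim is proved.

The statement on planarity is immediate from the construction. Suppose now that any two points have a common successor. Choose $u$ such that $Z=\Delta(u)$ is minimal. Every successor $v$ of $u$ has $\Gamma(v)\subseteq\Delta(v)=Z$. Hence $C(Z)$ is a cluster for $Z$, with $\Gamma_{C(Z)}=Z$. Every point $e$ shares a successor with $u$, so $Z\subseteq\Delta(e)$. All the interiors used above have the form $\Delta(e)$, so the diagram is directed. ∎

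## 5 Semantic completeness

### 5.1 Models on systems of balls

The next lemma supplies witnesses in the form "every neighbourhood contains a suitable smaller one".

**Lemma 5.1.** *Let $\mathcal B$ be a finite family of pairwise disjoint proper sub-balls of $\alpha$, and let $P$ be a finite set. There is a family $\mathcal P$ of pairwise disjoint balls in $\operatorname{int}\alpha\setminus\bigcup\mathcal B$, each marked by an element of $P$, with the following property. Call a sub-ball of $\alpha$* free *if it is not contained in a member of $\mathcal B\cup\mathcal P$. Then the interior of every free ball contains*

1. *free balls of every sufficiently small radius;*
2. *members of $\mathcal P$ with every mark.*

*Proof.* Enumerate the pairs $(O,k)$, where $k\in P$ and $O\subseteq\operatorname{int}\alpha$ is an open ball with rational centre and radius. At stage $(O,k)$, remove from $O$ the members of $\mathcal B$ and the finitely many balls chosen so far. If the remaining open set is non-empty, choose a ball inside it and mark it by $k$. Let $\mathcal P$ consist of the chosen balls.

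Let $\gamma$ be free. The members of $\mathcal B\cup\mathcal P$ are closed, so $\operatorname{int}\gamma$ is contained in none of them. Being connected, it is not covered by their pairwise disjoint interiors. Choose $c\in\operatorname{int}\gamma$ that is interior to no member. All sufficiently small balls centred at $c$ are free, which proves 1.

Now take a rational open ball $O$ with $c\in O\subseteq\operatorname{int}\gamma$. It is connected and is contained in no member, so finitely many pairwise disjoint closed members cannot cover it. A ball was therefore chosen at every stage $(O,k)$, which proves 2. ∎

**Definition 5.1.** A *colouring* of $\alpha$ assigns one of finitely many colours to each sub-ball of $\alpha$, including $\alpha$ itself. Each colour carries a type. We write $(\Gamma(\gamma),\Delta(\gamma))$ for the type of the colour of $\gamma$. A ball *sees* the colours of its proper sub-balls. The colouring is *correct* if:

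- **(L1)** balls of the same colour see the same colours;
- **(L2)** $\Delta(\gamma)=\bigcup_{\delta\subsetneq\gamma}\Gamma(\delta)$ for every $\gamma\subseteq\alpha$.

Correctness is preserved by restriction to a sub-ball, and by copying a colouring to another ball through a translation and dilation.

**Lemma 5.2.** *Suppose $(\tau,U)$ has a diagram, which is planar if $n=2$. Let $q$ be a boundary point of a ball $\alpha$. There is a correct colouring of $\alpha$ in which $\alpha$ has type $\tau$, and $\Gamma(\gamma)\subseteq U$ for every sub-ball $\gamma$ with $q\notin\gamma$.*

*Proof.* We argue by induction on the diagram, with the notation of Definition 4.2.

*Rays.* Choose distinct boundary points $q_1=q,q_2,\dots,q_r$ of $\alpha$. For $n=2$ this is possible by planarity. For each $i$ with $J_i\ne\emptyset$, choose a proper sub-ball $\beta_i\ni q_i$ of $\alpha$. Take these balls small enough to be pairwise disjoint, and let $\mathcal B$ be the family they form.

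By (D4) and the induction hypothesis, $\beta_i$ has a correct colouring in which $\beta_i$ has type $\tau_i$ and
$$\Gamma(\delta)\subseteq S\quad\text{whenever }\delta\subseteq\beta_i\text{ and }q_i\notin\delta.\tag{$*$}$$

*Patterns.* For each $B$ in (D3), the induction hypothesis gives a correctly coloured ball of type $\tau_B$. Use disjoint sets of colours for all the applications of the induction hypothesis. Let $P$ consist of the following finitely many coloured balls, called *patterns*:

- the balls obtained from (D3);
- for each $\beta_i$, and each colour occurring at a sub-ball of $\beta_i$ that misses $q_i$, one such sub-ball with its restricted colouring.

Every ball $\delta$ in a pattern, including the pattern itself, has $\Gamma(\delta)\subseteq S$. For the first kind this follows from (L2) and $\tau_B^+\subseteq S$. For the second it follows from $(*)$.

Apply Lemma 5.1 to $\mathcal B$ and $P$, and colour each member of $\mathcal P$ as a copy of the pattern that marks it.

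*Free balls.* Only the free balls remain uncoloured. For $0\le i\le r$, introduce new colours $(i,\tau')$ of type $\tau'$, where $\tau'\in C_i$. Fix maps $\rho_i:(0,\infty)\to C_i$ that take each value on a dense set. Give $\alpha$ a colour of its own, of type $\tau$. A free ball $\gamma\neq\alpha$ of radius $s$ receives the colour

- $(i,\rho_i(s))$ if it contains $q_i$;
- $(0,\rho_0(s))$ if it contains none of $q_1,\dots,q_r$.

This is unambiguous, because $\gamma$ contains at most one $q_i$.

*Verification.* Let $K$ consist of the colours occurring in patterns and the colours $(0,\tau')$. For $i\geq1$, let $K_i$ consist of $K$, the colours $(i,\tau')$, and the colours occurring in $\beta_i$ if that ball exists.

By (D3), the union of the sets $\Gamma$ over the colours in $K$ is exactly $S$. Over $K_i$, the union is $S\cup\Gamma_{C_i}$, together with $\tau_i^+$ if $J_i\ne\emptyset$. By (D2) and (D4), this is exactly $D_i$.

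A sub-ball of $\alpha$ containing no $q_i$ has its colour in $K$. This is clear if it is free or lies in a member of $\mathcal P$. If it lies in some $\beta_i$, its colour occurs in a pattern of the second kind. A proper sub-ball containing $q_i$ is free or lies in $\beta_i$, so its colour is in $K_i$.

By Lemma 5.1, every free ball sees all of $K$. We distinguish three cases for a free ball $\gamma$.

(a) If $\gamma$ contains no $q_i$, it sees exactly $K$. Moreover $\Delta(\gamma)=S$.

(b) Suppose $\gamma\ne\alpha$ contains $q_i$. The balls on this ray form a chain, so $\gamma$ properly contains $\beta_i$, if that ball exists. The slightly smaller balls on the ray are free, and they carry all the colours $(i,\tau')$. Hence $\gamma$ sees exactly $K_i$. Moreover $\Delta(\gamma)=D_i$.

(c) The ball $\alpha$ sees exactly $K_1\cup\dots\cup K_r$. Moreover $\Delta(\alpha)=D_1\cup\dots\cup D_r$.

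This proves (L1) and (L2) for free balls. For the other balls they are inherited from the induction hypothesis. Finally, a ball that misses $q$ has its colour in $K$ or in some $K_i$ with $i>1$. Its set $\Gamma$ is therefore contained in $U$, by (D1) and (D2). ∎

**Theorem 5.3 (Model extraction).** *Suppose $F$ has a diagram, which is planar if $n=2$. Then $F$ is satisfiable in $\mathbb H_n$. If the diagram is directed, $F$ is also satisfiable in $\mathbb M_n$. In each case, $F$ is satisfiable in a finite p-morphic image of a generated subframe of the spacetime.*

*Proof.* Colour a ball $\alpha$ by Lemma 5.2, so that $F\in\Gamma(\alpha)$. Its sub-balls form a generated subframe of $\mathbb H_n$. Make a variable true at $\gamma$ iff it belongs to $\Gamma(\gamma)$. By induction on $B\in\Sigma$,
$$\gamma\Vdash B\quad\text{iff}\quad B\in\Gamma(\gamma).$$
The Boolean cases follow from Definition 4.1. For the modal case, $\Diamond B\in\Gamma(\gamma)$ iff $B\in\Delta(\gamma)$. By (L2), this holds iff $B\in\Gamma(\delta)$ for some $\delta\subsetneq\gamma$. Thus $\alpha\Vdash F$. By (L1), the colouring is a p-morphism onto the finite frame of colours, related by "sees", and it respects the valuation.

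Now let $Z$ and $C$ witness that the diagram is directed. In $\mathbb M_n$, the future of $\alpha$ also contains events with $t\ge0$. Give them new colours, one for each type in $C$, so that the colour depends only on $t$ and each colour occurs at arbitrarily large times.

A new event sees exactly the new colours, and its set $\Delta$ is $Z=\Gamma_C$. An old event additionally sees all the new colours. Its set $\Delta$ contains an interior of the diagram or of a subdiagram, so it already contains $Z$. Hence (L1) and (L2) remain true, with successors in place of proper sub-balls, and the preceding argument applies again. ∎

### 5.2 Completeness of AF and its extensions

**Theorem 5.4 (Completeness).** *The four logics in Theorem 1.1 are sound and complete for the stated frames, and have the finite model property.*

*Proof.* Soundness is Theorem 3.2. Let $F$ be consistent in one of the logics. Consider the submodel of its canonical model generated by a point forcing $F$. This model is transitive and dense, and $\mathrm A_\Sigma$ is true everywhere. It is also serial, since each $G_S$ implies $\Diamond\top$.

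Suppose the logic contains (Two), and that a point has three distinct directions $D_1,D_2,D_3$. Substituting $\sigma_{D_i}$ for $p_i$ in (Two) gives a successor $v$ with $\Delta(v)\supseteq D_i\cup D_j$ for some $i\ne j$. This contradicts maximality, so every point has at most two directions.

Suppose the logic contains (Con). In the canonical frame, any two successors of a point then have a common successor. By transitivity and seriality, so do any two points of the generated submodel.

Lemma 4.1 now gives a diagram for $F$, planar in the presence of (Two) and directed in the presence of (Con). By Theorem 5.3, $F$ is satisfiable in the appropriate spacetime $\mathbb H_n$ or $\mathbb M_n$. The finite frame supplied by that theorem validates the logic, because generated subframes and p-morphic images preserve validity. ∎

In particular, $\mathsf{AF}$ is the logic of balls in $\mathbb R^k$ under $\supsetneq$ for every $k\ge2$. Likewise, $\mathsf{AF}+(\mathrm{Two})$ is the logic of non-degenerate closed bounded real intervals under $\supsetneq$.

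## 6 Decision procedure

**Theorem 6.1.** *Each of the four logics is PSPACE-complete.*

*Proof.* By Sections 3–5, $F$ is consistent iff it has a diagram that is planar, directed, both or neither, as the logic requires.

A diagram remains a diagram if each cluster is reduced to at most $m$ types with the same set $\Gamma_C$. We may also keep only $D_1$ and at most $m$ of the other sets $D_i$, without changing their union. Each node then has polynomial size.

A nondeterministic algorithm first guesses $Z$ and its cluster, if these are required. It then guesses and checks the diagram depth first, storing at most $m+1$ nodes at a time. Savitch's theorem gives membership in PSPACE.

For hardness we use Ladner's theorem: every normal logic between $\mathsf K$ and $\mathsf{S4}$ is PSPACE-hard [7]. In a reflexive transitive model, put $S(w)=\{j:w\Vdash\Diamond p_j\}$. Condition 1 of Lemma 3.1 is clear, condition 2 is witnessed by $w$ itself, and condition 3 is vacuous. Axioms (Den) and (Two) also hold there. Hence $\mathsf{AF}+(\mathrm{Two})\subseteq\mathsf{S4}$, which settles the two logics without (Con).

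The logic of all subframes of $\mathbb M_n$ is contained in the logic of $\mathbb H_n$, and so in $\mathsf{S4}$. It is therefore PSPACE-hard. Given $F$, take a fresh variable $p$ and obtain $F^p$ by recursively replacing $\Diamond B$ with $\Diamond(p\land B^p)$. Then $F$ is valid in all subframes of $\mathbb M_n$ iff $p\to F^p$ is valid in $\mathbb M_n$. This settles the other two logics. ∎

## 7 Failure of finite axiomatizability

**Definition 7.1.** For $N\geq2$, the frame $\mathcal L_N$ has the following points:

- a root $o$ at level $0$;
- two points $a_j,b_j$ at each level $j=1,\dots,N$;
- three points at level $N+1$;
- one point at level $N+2$.

Put $uRv$ if $v$ has a higher level than $u$, or if $u=v\ne o$. We write $R(u)$ for the set of successors of $u$.

**Lemma 7.1.** *No frame $\mathcal L_N$ validates $\mathsf{AF}$.*

*Proof.* Identify $I$ with the set of points, and make $p_u$ true exactly at $u$. If $x\Vdash\mathrm{In}_S$, the first conjunct of this formula gives $S=R(e)$ for some $e\in R(x)$.

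Suppose $o\Vdash G_S$ for some $S$. Consider the statement:

> $(H_j)$ There are a point $x$, a point $y\in R(x)$ of level $j$, and a point $e$ of level greater than $j$, such that $x\Vdash G_{R(e)}$.

The only successor of $o$ that forces $\Diamond p_{a_1}$ is $a_1$. The second conjunct of $\mathrm{In}_S$, with $J=\{a_1\}$, therefore gives $S\subseteq R(a_1)$. Likewise $S\subseteq R(b_1)$. Hence $S=R(e)$ for a point $e$ of level at least $2$, and $(H_1)$ holds.

Assume $(H_j)$, with $j\le N$. Two distinct points of level $j+1$ cannot both lie outside $R(e)$: they are incomparable successors of $y$, and would falsify $\mathrm{Ray}_{R(e)}$ at $y$. It follows that $e$ has level $j+1$ and that this level has only two points. In particular, $j<N$.

Let $y'$ be the other point of level $j+1$. Since $xRy'$, we have $y'\Vdash G_{S'}$ for some $S'\subseteq R(e)$, as in the proof of Lemma 4.1. Then $S'=R(e')$ for some $e'\in R(y')\cap R(e)$, so $e'$ has level greater than $j+1$. Since $y'Ry'$, this proves $(H_{j+1})$.

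By induction $(H_N)$ holds. But we have seen that it implies $N<N$. Hence $(\mathrm A_m)$ fails at $o$, where $m$ is the number of points. ∎

**Lemma 7.2.** *Let $F$ have $m$ subformulas, and let $N\ge m+2$. If $F$ is satisfiable in $\mathcal L_N$, then it is satisfiable in $\mathbb M_2$.*

*Proof.* Fix a valuation satisfying $F$, and use the notation of Section 4. The frame is transitive and dense, and any two points have a common successor. The root has at most two directions, and every other point has one. By Lemma 4.1 and Theorem 5.3, it suffices to show that $\mathrm A_\Sigma$ holds everywhere.

Let $X_j$ be the set of formulas of $\Sigma$ true at some level greater than $j$. The sequence $X_1\supseteq\dots\supseteq X_N$ has at least $m+2$ terms. Hence $X_{i-1}=X_i$ for some $i$ with $2\le i\le N$, and so
$$\Delta(a_i)=\Delta(b_i)=X_i.$$
Define
$$\varepsilon(o)=\varepsilon(a_1)=a_2,\qquad\varepsilon(b_j)=a_{j+1}\ \ (1\le j<i),\qquad\varepsilon(u)=u\ \text{ otherwise}.$$
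Each $\varepsilon(u)$ is a reflexive successor of $u$. We apply Lemma 3.1 with $S(u)=\Delta(\varepsilon(u))$, reading $p_j$ as $B_j$.

*Condition 1.* Let $uRv$. Inspection of $\varepsilon$ gives $\varepsilon(u)R\varepsilon(v)$, except when $\varepsilon(u)=a_i$ and $v=b_i$. In that case $S(v)=S(u)$ by the choice of $i$.

*Condition 2.* The point $\varepsilon(u)$ witnesses the first conjunct of $\mathrm{In}_{S(u)}$. For the second, suppose $u\Vdash\Diamond\sigma_J$. If $u\ne o$, then $u$ is its own successor and forces $\sigma_{J\cup S(u)}$. If $u=o$, then $a_1$ or $b_1$ forces $\sigma_J$, and both force $\sigma_{S(o)}$.

*Condition 3.* No point of $R(\varepsilon(u))$ forces a member of $\Theta_{S(u)}$. If $uRy$, then $R(y)\setminus R(\varepsilon(u))$ is contained in $\{a_1,b_2\}$ or in a set $\{b_j,b_{j+1}\}$. Each of these sets is a chain. ∎

**Theorem 7.3.** *No logic between $\mathsf{AF}$ and the logic of $\mathbb M_2$ is finitely axiomatizable.*

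*Proof.* Suppose such a logic is axiomatized over $\mathsf K$ by a single formula $A$. Then $\neg A$ is not satisfiable in $\mathbb M_2$. By Lemma 7.2, $A$ is valid in $\mathcal L_N$ for large $N$. That frame then validates $\mathsf{AF}$, contrary to Lemma 7.1. ∎

All four logics lie in this interval. Theorems 5.4, 6.1 and 7.3 together prove Theorem 1.1.

## 8 Related work and discussion

We have axiomatized the logic of "after" in every dimension, determined its complexity, and shown that infinitely many axioms are necessary. The logic distinguishes one spatial dimension from two, and makes no further distinction between dimensions.

On the side of method, the use of non-nested neighbourhoods, inheritance along inclusion, blocking by self-witnessing and extraction of a model from a saturated object has a parallel in [3]. No theorem of that paper is needed here. Clusters and selective constructions are standard tools for transitive modal logics. The additional ingredients are the bound $U$, which coordinates the rays with the interior, and the axioms $(\mathrm A_m)$, which express this coordination without a modality for $\ll$.

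On the side of spacetime, completeness proofs by geometric p-morphisms go back to Goldblatt [4] and Shehtman [14]. Shapirovsky and Shehtman used such maps for the chronological relation [12], and Shapirovsky determined the complexity of its logic [11]. The correspondence between events and regions is developed in [13], which also studies a valid formula specific to "after". Lewis and van der Schaaf [8] extend the validity of that formula to general spacetimes, and separate dimension two from higher dimensions. By Theorem 7.3, no finite list of such principles can be complete.

The closest decision procedures are two-dimensional. Bresolin, Goranko, Montanari and Sala [2] give a PSPACE tableau for proper subintervals of dense orders. They treat initial, final and interior subintervals separately, which anticipates our planar diagrams. Hirsch and Reynolds [6] decide the temporal logic of $\mathbb M_2$, with both future and past operators. Decidability in dimension two is therefore already known; our contribution in that dimension concerns the axiomatization. The frames $\mathcal L_N$ resemble those used by Maksimova, Skvortsov and Shehtman [9] to show that Medvedev's logic is not finitely axiomatizable.

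Our construction controls only the future of each event, and so does not cover the language with a past operator. In dimension three and above, that temporal logic is EXPTIME-hard [5], and its decidability is not settled here.
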